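\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\sqrt{-1}}

\title{\bf The nonlocal integrals of motion for the elliptic algebra
$U_{q,p}(\widehat{sl_2})$ at $s=2$\\ and their higher rank generalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elliptic nonlocal integrals of motion of type $A_{N-1}$ depend on an auxiliary
parameter $s$. At $s=N$ the auxiliary bosons disappear, but the integration contour is
pinched. We define a finite part of the pinched integrals and prove that the resulting
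operators commute, for every $N\geq2$ and for currents which are sums of any number of
vertex operators. As special cases we obtain commuting families for the level $k$
realization of $U_{q,p}(\widehat{sl_2})$ at $s=2$, for every $k\neq0,-2$, and for the
screening currents of $W_{q,t}(\widehat{sl_N})$ at $s=N$. The level $k$ family is written
by ordinary contour integrals. We also show that the operators which Kojima and Shiraishi
conjectured to commute at $s=2$ do not commute.
\end{abstract}

\section{Introduction}

Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} obtained the nonlocal integrals of motion
of the Virasoro algebra by expanding a transfer matrix. An elliptic deformation was found
by Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW}, and was extended to higher rank in
\cite{FKSW2,KS1}. The deformed operators are multiple integrals of screening currents.
They commute because of a theta function identity which originates in the Feigin--Odesskii
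algebra \cite{FO}. Later Feigin, Jimbo and Mukhin derived these operators from quantum
toroidal algebras with generic parameters \cite{FJM1}, and extended them to a comodule
algebra \cite{FJM2}. The types $D$ and $E$ were studied by Jimbo and Kojima \cite{JK1,JK2}.

In type $A_{N-1}$ these constructions use an auxiliary parameter $s$ and auxiliary bosons.
The original free fields of $W_{q,t}(\widehat{sl_N})$ are recovered at $s=N$, and those of
$U_{q,p}(\widehat{sl_2})$ \cite{Konno,JKOS} at $s=2$. At these values poles pinch the
contour, and the usual symmetrization argument is not available. For $N=2$ and level one,
a renormalized limit is considered in \cite[\S5.2]{FKSW}. For level $k$, the main theorem
of Kojima and Shiraishi \cite{KS2} excludes $s=2$. For that value they define operators
$\G_n^{DV}$ by an interlacing contour, and conjecture that they commute
\cite[Conjecture 3.4]{KS2}. We know of no earlier commutativity theorem at the pinched
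value for $N\geq3$ or for general level.

This paper treats the pinched value itself. We consider $N$ currents, each a sum of $M$
vertex operators, and prove that suitable finite parts of the integrals commute
(Theorem \ref{main}). The case $M=1$ is that of $W_{q,t}(\widehat{sl_N})$ at $s=N$. The
case $N=M=2$ contains the level $k$ currents of \cite{KS2} at $s=2$, and here we give a
closed formula (Theorem \ref{levelk}). The conjecture of \cite{KS2} is false as it stands,
for every level (Theorem \ref{counter}). So the closed formula is a necessary correction
of it.

The idea of reaching the pinched value by a renormalized limit is that of \cite{FKSW},
though we do not use the results of \cite{FKSW,KS2}. The use of Cauchy determinants and
the Mayer expansion for pinched integrals is borrowed from the study of the
Nekrasov--Shatashvili limit \cite{NS,MY,Bo}. Currents with several terms occur, for generic
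parameters, in the toroidal description of the $\widehat{sl_2}$ coset \cite{FJM3}.

In section 2 we introduce the currents. In section 3 we define the integrals of motion,
state the results and prove them. Appendix A contains the normal orderings for level $k$,
and appendix B contains the theta function identity.

\section{Elliptic current}

We fix integers $N\geq2$, $M\geq1$ and nonzero complex numbers $p,q$ with $|p|<1$ and
$|pq^M|<1$. We write
\[
(y)_\infty=\prod_{n\geq0}(1-p^ny),\qquad \Theta(y)=(y)_\infty(p/y)_\infty .
\]
A \emph{letter} is a pair of a \emph{color} in $\Z/N\Z$ and a \emph{type} in
$\{1,\dots,M\}$. Throughout, $A=(i,\alpha)$ and $B=(j,\beta)$ are letters. We set
\[
d_{ij}=\delta_{ij}-\delta_{j,i+1},\qquad C_{ij}=d_{ij}+d_{ji},\qquad
e_{\alpha\beta}=\begin{cases}1&(\alpha>\beta)\\0&(\alpha\leq\beta)\end{cases},\qquad
f_{\alpha\beta}=1-e_{\beta\alpha}.
\]
The relations $\sum_id_{ij}=\sum_jd_{ij}=0$ will be used constantly.

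\subsection{Bosons}

The proofs need a regulator $t$. Put $t_{ij}=t^{\delta_{j,i+1}}$ and
\begin{align}
\eta^t_{AB}(y)&=(p^{e_{\alpha\beta}}t_{ij}y)_\infty^{d_{ij}}\,
 (p^{f_{\alpha\beta}}qy/t_{ji})_\infty^{d_{ji}},\\
\varphi^t_{AB}(y)&=\eta^t_{AB}(y)\,(p^{e_{\alpha\beta}}t_{ij}y/q)_\infty^{-d_{ij}}\,
 (p^{f_{\alpha\beta}}y/t_{ji})_\infty^{-d_{ji}},\label{phi}\\
\tau^t_{ij}(y)&=\Theta(t_{ji}y)^{-d_{ji}}\,\Theta(qy/t_{ij})^{-d_{ij}}.
\end{align}
When the superscript is omitted, $t=1$. We also set
\[
m_{AB}=f_{\beta\alpha}d_{ij}+e_{\beta\alpha}d_{ji},\qquad
b_{AB}=f_{\beta\alpha}d_{ij}-e_{\beta\alpha}d_{ji},\qquad
\gamma_{AB}=(-1)^{m_{AB}}q^{-f_{\beta\alpha}d_{ij}} ,
\]
so that $m_{AB}+m_{BA}=C_{ij}$ and $m_{AA}=1$. For $e=0,1$ we have
$(p^eu)_\infty/\Theta(u)=(-u)^{-e}/(p^{1-e}/u)_\infty$. Applying this to the two factors of
$\eta^t_{BA}(1/y)$ gives
\begin{equation}\label{basic}
\eta^t_{AB}(y)\,\eta^t_{BA}(1/y)\,\tau^t_{ij}(1/y)
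=\gamma_{AB}\,t^{\,b_{AB}-\delta_{AB}}\,y^{m_{AB}}\,\varphi^t_{AB}(y).
\end{equation}

The bosons $a_{A,m}$ $(m\neq0)$ are defined by $[a_{A,m},a_{B,n}]=0$ for $m+n\neq0$ and
\begin{equation}
\sum_{m>0}[a_{A,m},a_{B,-m}]\,y^m=\log\varphi_{AB}(y),\qquad \sum_ia_{(i,\alpha),m}=0 .
\end{equation}
Thus there are $N-1$ bosons of each type, and they do not involve $t$. Normally ordered
series of degree zero in the bosons form an algebra $\widehat H$, which acts on any Fock
space. The constant term is a homomorphism $\widehat H\to\C$.

Extend $\gamma_{AB}$ bimultiplicatively, and $b_{AB}$ bilinearly, to integer vectors
$\bn=(n_A)$. The zero mode algebra $\mathcal A$ has the basis $X^{\bn}$ and the product
$X^{\bm}X^{\bn}=\gamma(\bm,\bn)X^{\bm+\bn}$. Equivalently, it has invertible generators
$X_A$ with $X_AX_B=\gamma_{AB}\gamma_{BA}^{-1}X_BX_A$. Let $\delta_\alpha$ be the sum of the
$N$ letters of type $\alpha$. We have $\gamma=1$ and $b=0$ when either argument is
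$\delta_\alpha$. Hence the elements
\begin{equation}
c_\alpha=\eta_0^{-N}X^{\delta_\alpha},\qquad \eta_0=(p)_\infty(pq)_\infty,
\end{equation}
are central.

\subsection{Elliptic current}

\begin{dfn}
We set
\[
U_A(z)=\exp\Big(\sum_{m>0}a_{A,-m}z^m\Big)\exp\Big(\sum_{m>0}a_{A,m}z^{-m}\Big),\qquad
F_i(z)=\sum_{\alpha=1}^MX_{(i,\alpha)}U_{(i,\alpha)}(z).
\]
For a sequence $i_1,\dots,i_{nN}$ containing each color $n$ times, we set
\begin{equation}\label{Phi}
\Phi(z)=F_{i_1}(z_1)\cdots F_{i_{nN}}(z_{nN})
\prod_{a<b}z_a^{-C_{i_ai_b}}\,\tau_{i_ai_b}(z_a/z_b)^{-1}\prod_az_a^{-1}.
\end{equation}
\end{dfn}

Expand \eqref{Phi} by choosing a letter $A_a$ for each $z_a$, and let $n_A$ count the
variables with letter $A$. Then $\sum_\alpha n_{(i,\alpha)}=n$ for all $i$. We call such a
vector $\bn$ \emph{balanced of size} $n$. By \eqref{basic} the corresponding term is
$\Phi_{\bn}=\Phi^1_{\bn}$, where
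\begin{equation}\label{Phit}
\Phi^t_{\bn}(z)=t^{\sum_An_A(n_A-1)/2}\,X^{\bn}:\!\prod_aU_{A_a}(z_a)\!:
\prod_{a\neq b}\eta^t_{A_aA_b}(z_b/z_a)\prod_{a,b}z_b^{-m_{A_aA_b}} .
\end{equation}
This expression does not depend on the order of the variables, and its scalar factor is
homogeneous of degree zero.

For $\lambda\in(\C^\times)^N$, let $\mathcal H_\lambda$ be the space of holomorphic functions
on $(\C^\times)^N$ which are homogeneous of degree zero and satisfy
\begin{equation}\label{H}
\theta(Z_1,\dots,pZ_i,\dots,Z_N)=\frac{\lambda_{i-1}}{p\lambda_i}\prod_jZ_j^{-C_{ij}}\cdot
\theta(Z_1,\dots,Z_N).
\end{equation}
It contains $\prod_i\Theta(w\lambda_iZ_i/Z_{i+1})$ for every $w\in\C^\times$. In what
follows $Z_i$ is the product of the variables of color $i$. For $N=2$ we regard $\theta$ as
a function of $Z=Z_1/Z_2$.

There are two main examples. For $M=1$, $p=x^{2r}$ and $pq=x^2$, the functions \eqref{phi}
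at $t=1$ are the contractions of the screening currents of \cite{FKSW2,KS1} at $s=N$, up to
the orientation of $\Z/N\Z$. The second example is the following, proved in appendix A.

\begin{prop}\label{KS}
Let $N=M=2$ and $k=r-r^*\neq0,-2$. Take the summands I and II of the currents of \cite{KS2}
as the types $1$ and $2$. Then, for $(p,q)=(x^{2r},x^2)$, the currents $F^{DV}_j(z)$ give a
realization of the $F_j(z)$, up to powers of $z$. The integrand of $\G_n^{DV}$ is a nonzero
constant times $\Phi(z)\theta(Z)$, where
\begin{equation}\label{thetaKS}
\theta(pZ)=p^{\Pi-1}Z^{-2}\theta(Z),\qquad \Pi=\sqrt{2r^*/(kr)}\,P_0+h/k .
\end{equation}
The same holds for $E^{DV}_j(z)$ and $\G_n^{DV*}$, with $(p,q)=(x^{2r^*},x^{-2})$ and
$\Pi=-\sqrt{2r/(kr^*)}\,P_0-h/k$.
\end{prop}

Here we correct two evident misprints in \cite{KS2}. The period $1$ in the definition of
$\vartheta$ is read as $r$, in agreement with $[u]_r$. Each $F_j^{DV}(z)$ is given the factor
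$z^{-1/r}$, without which the integrand is multivalued. For $\vartheta^*$ and $E_j^{DV}$ the
corrections are $r^*$ and $z^{1/r^*}$.

\section{Integrals of motion}

\subsection{Finite part}

In this subsection there is only one type. We write $z_i$ for the list of the $n_i$
variables of color $i$, and $\bn!=\prod_in_i!$. For $0<t<1$ put
\[
D(u|v)=\frac{\prod_{a<a'}(u_{a'}-u_a)\prod_{b<b'}(v_b-v_{b'})}{\prod_{a,b}(u_a-v_b)},\qquad
\mathcal C_t(z)=\prod_iD(z_i|tz_{i+1}),
\]
\begin{equation}\label{mu}
\mu_{t,\bn}(g)=\frac1{\bn!}\oint\mathcal C_t(z)\,g(z)\prod_a\frac{dz_a}{2\pi\I}.
\end{equation}
All variables lie on one circle, and $g$ is smooth and symmetric in each color. This
integral is pinched as $t\to1$. We multiply families of such functionals by the commutative
product $(\mu*\nu)_{\bn}=\sum_{\bn'+\bn''=\bn}\mu_{\bn'}\otimes\nu_{\bn''}$.

By the Cauchy--Vandermonde formula, $D(u|v)$ is, up to sign, the determinant of the matrix
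$(1/(u_a-v_b))$ completed to a square by monomials $u_a^e$ or $v_b^e$ with $e\geq0$. The sign
is fixed by
\begin{equation}\label{res}
\operatorname*{Res}_{u_1=v_1}D(u|v)=D(u_2,\dots|v_2,\dots).
\end{equation}
Expand all the determinants, and draw an edge $a\to b$ for each factor $1/(z_a-tz_b)$. Each
term becomes a disjoint union of cycles and paths, with monomials at the ends of the paths.
A cycle has length $lN$, and by \eqref{res} it contributes the sign $(-1)^{l-1}$. There are
$(l!)^N/l$ cycles on a given set of $l$ variables of each color. Therefore
\begin{equation}\label{cyc}
\mu_t=\exp_*\Big(\sum_{l\geq1}\frac{(-1)^{l-1}}{l}K_{l,t}\Big)*\pi_t,\qquad
K_{l,t}(g)=\oint g\prod_{a\in\Z/lN\Z}\frac{dz_a}{2\pi\I\,(z_a-tz_{a+1})} .
\end{equation}
Here $z_a$ has color $a$ modulo $N$, and $\pi_t$ is the sum of the terms without cycles.

Put $L=lN$, take $g=\prod_az_a^{m_a}$, and let $S_a=m_1+\dots+m_a$. Expanding the geometric
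series, we find $K_{l,t}(g)=0$ unless $S_L=0$, in which case
\begin{equation}\label{Kl}
K_{l,t}(g)=\sum_{n\geq-\min S}t^{\sum_a(n+S_a)}=\frac{t^{\,d}}{1-t^L},\qquad
d=\sum_a(S_a-\min S).
\end{equation}
We remove the pole by setting
\[
K'_{l,t}=K_{l,t}-\frac{\Lambda_l}{1-t^L},\qquad
\Lambda_l(g)=\oint g(u,\dots,u)\frac{du}{2\pi\I\,u}.
\]
On the monomial above $|K'_{l,t}(g)|\leq d$, and the limit as $t\to1$ is
\begin{equation}\label{K1}
K'_{l}(g)=\min S-\frac1L\sum_aS_a .
\end{equation}
Each term of $\pi_t$ takes the value $0$ or $\pm$ a power of $t$ on a monomial. Hence
$K'_{l,t}$ and $\pi_t$ are bounded by a fixed $C^m$ norm and converge as distributions.

\begin{dfn}
Let $\nu_t$ be obtained from \eqref{cyc} by replacing $K_{l,t}$ with $K'_{l,t}$. The
\emph{finite part} of \eqref{mu} is the distribution $\nu=\lim_{t\to1}\nu_t$.
\end{dfn}

For example, when $N=2$ and $\bn=(1,1)$, the finite part is the mean of the integrals over
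$|z_1|<|z_2|$ and $|z_1|>|z_2|$.

\subsection{Nonlocal integrals of motion}

Put $Q=\max(1,|q|)$. Since $|p|Q^M<1$, we can choose radii $\rho_1,\dots,\rho_M$ with
\begin{equation}\label{radii}
|p|Q<\rho_\beta/\rho_\alpha<Q^{-1}\qquad(\alpha<\beta).
\end{equation}
We place the variables $z^{(\alpha)}$ of type $\alpha$ on the circle of radius $\rho_\alpha$.
Set $\bar\eta^t_{AB}(y)=\eta^t_{AB}(y)(1-t_{ij}y)^{-\delta_{\alpha\beta}d_{ij}}$. For $t$
near $1$, the series $\log\bar\eta^t_{AB}(y)$ converges near $|y|=\rho_\beta/\rho_\alpha$.
From \eqref{Phit} we get
\begin{equation}\label{fact}
\Phi^t_{\bn}\prod_a\frac{dz_a}{z_a}=R^t_{\bn}\prod_\alpha\mathcal C_t(z^{(\alpha)})\prod_adz_a,
\qquad
R^t_{\bn}=X^{\bn}\,\xi(z):\!\prod_aU_{A_a}(z_a)\!:\prod_{a\neq b}\bar\eta^t_{A_aA_b}(z_b/z_a).
\end{equation}
Here $\xi(z)=\prod z_b^{-C_{i_ai_b}}$, the product being over all pairs $(a,b)$, including
$a=b$, with $\alpha_a\leq\alpha_b$. We now write $\nu_{\bn}$ for the tensor product of the
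finite parts over the types.

\begin{dfn}
For $\theta\in\mathcal H_\lambda$ and $n\geq0$, the nonlocal integral of motion is
\begin{equation}
\G_n(\theta)=\sum_{\bn}\nu_{\bn}\big(R_{\bn}\,\theta(Z_1,\dots,Z_N)\big)
\ \in\ \widehat H\otimes\mathcal A,
\end{equation}
where $\bn$ runs over the balanced vectors of size $n$. We put
$T_\theta(\kappa)=\sum_{n\geq0}\G_n(\theta)\kappa^n$.
\end{dfn}

Thus $\G_n(\theta)$ is the finite part of $(n!)^{-N}\oint\Phi\,\theta\prod dz_a/(2\pi\I z_a)$,
and $\G_0(\theta)=\theta(1,\dots,1)$. It depends only on the Laurent expansion of
$R_{\bn}\theta$, and so not on the choice of the radii.

\subsection{Main result}

\begin{thm}\label{main}
Let $N\geq2$, $M\geq1$, $|p|<1$ and $|pq^M|<1$. For all $m,n\geq0$ and
$\theta,\theta'\in\mathcal H_\lambda$ we have
\[
[\G_m(\theta),\G_n(\theta')]=0 .
\]
\end{thm}

For the screening currents of $W_{q,t}(\widehat{sl_N})$ the hypothesis is just
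$|x|,|x^{2r}|<1$. For level $k$ the finite parts can be eliminated.

\begin{thm}\label{levelk}
Let $N=M=2$. Then
\begin{equation}\label{T}
T_\theta(\kappa)=\sum_{n\geq0}\sum_{\bn}
\frac{\kappa^n}{\bn!\,(1+\kappa c_1)^{n_{(2,1)}}(1+\kappa c_2)^{n_{(1,2)}}}
\oint\Phi_{\bn}(z)\,\theta\!\left(\frac{Z}{\sqrt{(1+\kappa c_1)(1+\kappa c_2)}}\right)
\prod_a\frac{dz_a}{2\pi\I\,z_a}.
\end{equation}
The inner sum is over the balanced $\bn$ of size $n$, and $\bn!=\prod_An_A!$. The variables
of type $\alpha$ lie on circles close to radius $\rho_\alpha$, with those of color $1$
inside those of color $2$.

In particular, let $s=2$ and $k\neq0,-2$. The coefficients of \eqref{T}, for all $\theta$
satisfying \eqref{thetaKS}, commute on the Fock space of \cite{KS2}. This holds for the
currents $F_j^{DV}$ when $|x^{2r}|<1$, and for the currents $E_j^{DV}$ when
$|x^{2r^*}|<|x|^4$.
\end{thm}

For the currents $F^{DV}_j$ the constants are
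$c_2=-x^{-3}(x-x^{-1})^{-2}\eta_0^{-2}$ and $c_1=x^2c_2$.

The operator $\G_n^{DV}$ of \cite{KS2} is instead the integral of $\Phi\theta$ over
\begin{equation}\label{arg}
|x^2w_n|,\ |x^{2r}w_n|<|z_1|<|w_1|<|z_2|<\dots<|z_n|<|w_n|,
\end{equation}
where $z_a$ has color $1$ and $w_a$ has color $2$.

\begin{thm}\label{counter}
Let $k\neq0,-2$, and consider the currents $F_j^{DV}$ on the sector $P_0=h=0$.

{\rm(i)} Take $\theta(Z)=\sum_{j\ \rm odd}p^{(j^2-1)/4}Z^j$. For every sufficiently small
$x>0$ and all sufficiently large $r>0$, we have $[\G_1^{DV},\G_2^{DV}]\neq0$.

{\rm(ii)} Take $\theta(Z)=\sum_{j\ \rm even}p^{j^2/4}Z^j$ and fix $n$. For every sufficiently
small $x>0$ and all sufficiently large $r>0$, the operators
$\G_1(\theta),\dots,\G_n(\theta)$ are linearly independent.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

We first show that the divergence as $t\to1$ is a common factor. Consider finitely many
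\emph{species} $\sigma$. Each has variables of $N$ colors on its own circle, and its own
functionals $\mu_t$ and $\nu_t$. In the next lemma a letter is a pair $(i,\sigma)$.

A \emph{loop} consists of $N$ equal variables of one species, one of each color. A family
$g=(g_{\bn})$ of smooth symmetric functions is \emph{stable} if its value does not change
when a loop is added. Let $\zeta_A$ be formal variables, and put
$\zeta_\sigma=\prod_i\zeta_{(i,\sigma)}$.

\begin{lem}\label{limit}
Let $V_{AB}(t,y)$ be smooth for $t_0\leq t\leq1$ and $y$ on the circle of ratios $z_B/z_A$.
Suppose that its mean in $y$ is zero for every $t$, and that
\[
\sum_iV_{(i,\sigma),B}(1,y)=\sum_jV_{A,(j,\sigma)}(1,y)=0 .
\]
Put $E_t=\exp\sum_{a,b}V_{A_aA_b}(t,z_b/z_a)$, the terms $a=b$ included. There is a series
$\mathcal Z_t$ in the $\zeta_\sigma$ with constant term $1$, depending only on $V$, with the
following property. If $g_t$ is stable and $g_t\to g_1$ in $C^\infty$, then coefficientwise
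\[
\lim_{t\to1}\ \mathcal Z_t^{-1}\sum_{\bn}\zeta^{\bn}\mu_{t,\bn}(g_tE_t)
=\sum_{\bn}\zeta^{\bn}\nu_{\bn}(g_1E_1).
\]
\end{lem}

\begin{proof}
Put $\epsilon=1-t$. By \eqref{cyc},
\[
\mu_t=\exp_*\Big(\sum_{\sigma,l}\frac{(-1)^{l-1}}{l(1-t^{lN})}\Lambda_{\sigma,l}\Big)*\nu_t .
\]
The functional $\Lambda_{\sigma,l}$ inserts $l$ loops at a point $u$ and averages over $u$.
Write $\omega=(\sigma,l,u)$. An insertion does not change $g_t$. It multiplies $E_t$ by a
bounded constant from its interaction with itself, by a factor $e^{h(\omega;z)}$ from the
variables $z$ of $\nu_t$, and by a factor $1+f(\omega,\omega')$ from each other insertion.

By hypothesis $h$ and $f$ are $O(\epsilon)$ in $C^\infty$. The function $f$ depends on $u,u'$
only through $u/u'$, and the mean of $h$ in $u$ is zero. We obtain
$\sum\zeta^{\bn}\mu_{t,\bn}(g_tE_t)=\sum\zeta^{\bn}\nu_{t,\bn}(g_tE_t\mathcal Z_t(z))$ with
\[
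\mathcal Z_t(z)=\sum_{d\geq0}\frac1{d!}\int\prod_{a=1}^de^{h(\omega_a;z)}\,d\varpi_t(\omega_a)
\prod_{a<b}\big(1+f(\omega_a,\omega_b)\big).
\]
For each $(\sigma,l)$, the measure $d\varpi_t$ is the uniform measure in $u$ times
$\zeta_\sigma^l$ times a constant of order $\epsilon^{-1}$.

Let $\mathcal Z_t$ be the same series with $h=0$. Expanding the last product gives a sum over
graphs, and the exponential formula gives
\[
\log\frac{\mathcal Z_t(z)}{\mathcal Z_t}=\sum_{d\geq1}\frac1{d!}\sum_{\Gamma}
\int\Big(e^{\sum_ah(\omega_a;z)}-1\Big)\prod_{\{a,b\}\in\Gamma}f(\omega_a,\omega_b)
\prod_ad\varpi_t(\omega_a),
\]
where $\Gamma$ runs over the connected graphs on $\{1,\dots,d\}$. Each coefficient in $\zeta$
is a finite sum. Since $\Gamma$ has at least $d-1$ edges, the measure $\prod f\prod d\varpi_t$
has total variation $O(\epsilon^{-1})$. It is invariant under a common rotation of the $u_a$,
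so the part linear in $h$ integrates to zero. The remainder of the bracket is
$O(\epsilon^2)$. Hence $\mathcal Z_t(z)/\mathcal Z_t=1+O(\epsilon)$ in $C^\infty$, and the
lemma follows from the convergence of $\nu_t$.
\end{proof}

We turn to the theorem. Operator identities are understood coefficientwise, with respect to
the normally ordered monomials and the $X^{\bn}$. For fixed $p$, each coefficient of the
commutator is holomorphic in $q$ on the connected domain $0<|q|<|p|^{-1/M}$. So we may
assume $|q|>1$.

\medskip\noindent
\emph{Step 1: the identity for $t<1$.}
For two sets of variables put $\tau^t(z|z')=\prod_{a,b}\tau^t_{i_ai_b}(z_a/z'_b)$. Define
\begin{equation}\label{J}
J^t_{m,n}(\theta,\theta')=\sum_{\bm,\bn}\frac1{\bm!\,\bn!}\oint
\Phi^t_{\bm+\bn}(z,z')\,\tau^t(z|z')\,\theta(Z)\theta'(Z')
\prod\frac{dz_a}{2\pi\I\,z_a}\prod\frac{dz'_b}{2\pi\I\,z'_b}.
\end{equation}
Here $\bm,\bn$ are balanced of sizes $m,n$, and all variables of type $\alpha$ lie on the
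circle of radius $\rho_\alpha$.

By \eqref{basic}, the factors of the integrand which couple $z$ to $z'$, apart from the
normally ordered product, combine into
\begin{equation}\label{cross}
\gamma(\bm,\bn)\,t^{\,b(\bm,\bn)}\prod_{a,b}\varphi^t_{A_aB_b}(z'_b/z_a).
\end{equation}
Indeed, the powers $t^{-\delta_{AB}}$ cancel against the prefactor of \eqref{Phit}. The
remaining powers $z_a^{-C_{i_ai_b}}$ cancel because $\bn$ is balanced.

Let $t<1$ be close to $1$. Since $|q|>1$, \eqref{radii} shows that $\varphi^t_{AB}(y)$ is
holomorphic on $|y|\leq\rho_\beta/\rho_\alpha$. Its only possible zero there comes from the
factor $1-y$ for $A=B$. Thus \eqref{J} is well defined.

The function $\Phi^t_{\bm+\bn}$ is symmetric. Symmetrizing replaces the rest of the integrand
by the left side of the identity of Proposition \ref{theta} in appendix B, divided by
$(\bm+\bn)!$. Doing the same for $J^t_{n,m}(\theta',\theta)$ gives its right side. Therefore
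\begin{equation}\label{Jsym}
J^t_{m,n}(\theta,\theta')=J^t_{n,m}(\theta',\theta).
\end{equation}

\medskip\noindent
\emph{Step 2: the limit.}
By \eqref{cross} we may shrink the circles of $z'$ to the radii $\rho_\alpha/2$. We apply
Lemma \ref{limit} with $2M$ species, one for each type in $z$ and in $z'$. We take
$V=\log\bar\eta^t$ within $z$ and within $z'$, $V=\log\varphi^t$ from $z$ to $z'$, and $V=0$
from $z'$ to $z$. These are convergent power series without constant term. At $t=1$ their
dependence on the colors is a linear combination of $d_{ij}$ and $d_{ji}$. So the hypotheses
on $V$ hold.

We have $\bar\eta^t_{AA}(1)=\eta_0$. By \eqref{fact} and \eqref{cross}, the $(\bm,\bn)$ term
of \eqref{J} is $\eta_0^{-N(m+n)}X^{\bm+\bn}\mu_t(g_tE_t)$, where
\[
g_t=\gamma(\bm,\bn)\,t^{\,b(\bm,\bn)}\,\xi(z)\xi(z')\,\theta(Z)\theta'(Z')
:\!\prod U_{A_a}(z_a)\prod U_{B_b}(z'_b)\!: .
\]
We put $g_t=0$ unless $\bm$ and $\bn$ are balanced. Every factor of $g_t$ is stable.

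Now replace $\zeta^{\bm}\zeta'^{\bn}$ by $\kappa^m\kappa'^n\eta_0^{-N(m+n)}X^{\bm+\bn}$. A loop
of type $\alpha$ then has weight $\kappa c_\alpha$ or $\kappa'c_\alpha$. So $\mathcal Z_t$
becomes a series $\mathcal Z_t(\kappa,\kappa')$ with coefficients in $\C[c_1,\dots,c_M]$,
independent of $\lambda,\theta,\theta'$. At $t=1$, \eqref{cross} is exactly the factor
produced by normally ordering $R_{\bm}(z)R_{\bn}(z')$. Thus the lemma gives
\begin{equation}\label{lim}
\lim_{t\to1}\ \mathcal Z_t(\kappa,\kappa')^{-1}\sum_{m,n}\kappa^m\kappa'^nJ^t_{m,n}(\theta,\theta')
=T_\theta(\kappa)T_{\theta'}(\kappa').
\end{equation}

\medskip\noindent
\emph{Step 3: comparing the two divergent factors.}
Put $P_t=\mathcal Z_t(\kappa,\kappa')/\mathcal Z_t(\kappa',\kappa)$. By \eqref{Jsym} and
\eqref{lim},
\begin{equation}\label{P}
P_t\,\big(T_\theta(\kappa)T_{\theta'}(\kappa')+o(1)\big)
=T_{\theta'}(\kappa')T_\theta(\kappa)+o(1).
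\end{equation}
Define $\operatorname{tr}$ on $\widehat H\otimes\mathcal A$ by taking the constant term in the
bosons and keeping only the $X^{\bn}$ with $\bn\in\sum_\alpha\Z\delta_\alpha$. It is linear
over the $c_\alpha$. It is a trace, because
$\gamma(\bm,\bn)=\gamma(\bm,\bm)^{-1}=\gamma(\bn,\bm)$ when
$\bm+\bn\in\sum_\alpha\Z\delta_\alpha$.

Choose $\theta=\theta'$ with $\theta(1,\dots,1)\neq0$, and apply $\operatorname{tr}$ to
\eqref{P}. The two products have the same trace, and its constant term is nonzero. Hence
$P_t\to1$. Since $P_t$ does not depend on the theta functions, \eqref{P} now gives
$T_\theta(\kappa)T_{\theta'}(\kappa')=T_{\theta'}(\kappa')T_\theta(\kappa)$ for all
$\theta,\theta'\in\mathcal H_\lambda$. \qed

\subsection{Proof of Theorem \ref{levelk}}

Let $N=2$ and consider one type. Write $z$ for color $1$ and $w$ for color $2$. Put
$Y=\prod z/\prod w$ and $P_m=\sum z^m-\sum w^m$. Let $\mu^<_{\bn}$ be the integral \eqref{mu}
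with $t=1$, taken over $|z|<|w|$.

\begin{lem}\label{radial}
Let $g$ be $Y^j$ times a polynomial in the $P_m$, $m\neq0$. With $\zeta=\zeta_1\zeta_2$,
\[
\sum_{\bn}\zeta_1^{n_1}\zeta_2^{n_2}\,\nu_{\bn}(g)
=\sum_{\bn}\zeta_1^{n_1}\zeta_2^{n_2}\,(1+\zeta)^{-n_1-j/2}\,\mu^<_{\bn}(g).
\]
\end{lem}

\begin{proof}
Both $\nu$ and $\mu^<$ are sums over cycles and paths. The edges $w\to z$ are expanded in the
same way in both. An edge $z\to w$ of $\nu$ equals the edge of $\mu^<$ plus a delta function,
which merges its two ends into one variable $u$. The function $g$ is stable, so it does not
depend on $u$.

\emph{Paths.} If $u$ is the last vertex of a path, the integrand is holomorphic inside its
circle and the term vanishes. Otherwise there is an outgoing edge $1/(u-z')$, and the
integral over $u$ sets $u=z'$. This deletes the merged pair. By \eqref{res} the term is minus
the corresponding term without the pair, since the row and the column of the pair in $D(w|z)$
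are not matched with each other. Conversely, any number of pairs can be inserted before each
$z$ of a path. So each $z$ on a path of $\mu^<$ acquires the factor $(1+\zeta)^{-1}$.

\emph{Cycles.} Use the notation of \eqref{Kl}. Let $K''_l$ be the mean, over the $l$ edges
$a_0\to a_0+1$ of the form $w\to z$, of
\[
\min S-S_{a_0}=\sum_{n\in\Z}\Big(\prod_a1_{n+S_a\geq0}-1_{n+S_{a_0}\geq0}\Big).
\]
By \eqref{K1}, $K'_l-K''_l=\frac1{2l}\Lambda_l\circ\sum w\partial_w$, the sum being over the
cycle. On $g$ this functional deletes the cycle and multiplies by $-j/2$. The derivatives of
the $P_m$ do not contribute, since $u^m$ has mean zero. In \eqref{cyc} this produces the
factor $(1+\zeta)^{-j/2}$.

In $K''_l$ write $1_{n+S_a\geq0}=1-1_{n+S_a<0}$ on each edge $z\to w$. This is the splitting
described above. Consider the term with $l$ delta functions together with the subtracted
term. It depends only on the restriction of $g$ to $l$ loops, which is constant, and it
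vanishes on constants. Each of the $\binom l{l'}$ terms with $l-l'$ delta functions, for
$l'\geq1$, reduces to the cycle of $\mu^<$ of length $2l'$. Finally,
\[
\sum_{l\geq l'}\frac{(-1)^{l-1}}l\binom l{l'}\zeta^l
=\frac{(-1)^{l'-1}}{l'}\Big(\frac\zeta{1+\zeta}\Big)^{l'} .
\]
So each $z$ on a cycle also acquires the factor $(1+\zeta)^{-1}$.
\end{proof}

Now let $M=2$ and $\Delta=n_{(1,1)}-n_{(2,1)}$, and let $Y_\alpha$ be the function $Y$ for
type $\alpha$. Then $\xi=Y_1^{-2\Delta}$ and $Z=Y_1Y_2$. The product
$\prod_{a,b}\bar\eta_{A_aA_b}$, with $a=b$ included, and the coefficients of $:\!\prod U\!:$
are locally uniform limits of polynomials in the $P_m$ of the two types.

Expand $\theta$ in a Laurent series, fix $\Delta$, and apply Lemma \ref{radial} to each type
with $\zeta=\kappa c_\alpha$. The lemma multiplies by $(1+\kappa c_\alpha)^{-n_{(1,\alpha)}}$
and replaces $Y_\alpha$ by $Y_\alpha(1+\kappa c_\alpha)^{-1/2}$. In $\xi$ this replacement
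gives $(1+\kappa c_1)^{\Delta}$, and we obtain \eqref{T}.

The commutativity follows from Theorem \ref{main} and Proposition \ref{KS}. Here we use that
the realization of $X^{\bn}$ commutes with $P_0$ and $h$ when $\bn$ is balanced. \qed

\subsection{Proof of Theorem \ref{counter}}

Both theta functions satisfy \eqref{thetaKS} with $\Pi=0$. We fix all radii in the interval
$[1,2]$, which is allowed for small $x$ and $p$. The matrix elements below are continuous at
$p=0$, so we may put $p=0$. The two theta functions become $Z+Z^{-1}$ and $1$.

Let $n'$ be the number of variables of type $1$. By \eqref{Xn} in appendix A, on the sector
$h=0$ we have $X^{\bn}=c_2^{\,n}x^{\Delta^2+n'}$. The commutators
$q^m[a_{A,m},a_{B,-m}]$, $m>0$, have finite limits as $x\to0$.

Consider the finite-dimensional space of polynomials of degree $d$ in the $a_{A,-m}$. Multiply
the $n$-th integral, acting on this space, by $q^dc_2^{-n}$, and let $x\to0$. Only the term
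with all variables of type $2$ survives. Of its normally ordered product, only the part which
annihilates degree $d$ survives. The limit is written in terms of $a_{-m}=a_{(1,2),-m}$ and
$b_m=\lim q^ma_{(1,2),m}$, which satisfy $[b_m,a_{-m}]=1/m$.

\medskip
(i) Take $d=2$. Up to nonzero constants, the limit of $\G_n^{DV}$ is $I_n^{(1)}+I_n^{(-1)}$,
where
\[
I_n^{(j)}=\oint\mathcal C_1\,Z^j\,W\prod\frac{dz_a}{2\pi\I}\frac{dw_a}{2\pi\I},\qquad
W=\big(P_2a_{-2}+\tfrac12P_1^2a_{-1}^2\big)\big(P_{-2}b_2+\tfrac12P_{-1}^2b_1^2\big),
\]
and the contour is \eqref{arg}. Put $v_\pm=a_{-2}\pm\frac12a_{-1}^2$ and
$v_\pm^*=b_2\pm\frac12b_1^2$. Then $v_\pm^*(v_\pm)=1$ and $v_\pm^*(v_\mp)=0$. Put
$O_+=v_-v_+^*$ and $O_-=v_+v_-^*$.

For $n=1$ we have $\mathcal C_1=-(z-w)^{-2}$, and
$zw\,\mathcal C_1W=(v_-+Zv_+)(v_-^*+Z^{-1}v_+^*)$. Hence $I_1^{(\pm1)}=O_\pm$.

For $n=2$ we have $\mathcal C_1=(z_1-z_2)^2(w_1-w_2)^2/\prod_{a,b}(z_a-w_b)^2$. The integral
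over \eqref{arg} is the integral over $|z_1|,|z_2|<|w_1|,|w_2|$ plus the residue at
$z_2=w_1=u$. The residue at this double pole is
\[
\frac{Z^j}{(z_1-w_2)^2}\Big[\Big(\frac2{u-z_1}-\frac2{u-w_2}+\frac ju\Big)W
+\partial_{z_2}W\Big]_{z_2=w_1=u}.
\]
Here $Z$ and $W$ do not depend on $u$, and $u\,\partial_{z_2}W$ has no constant term in $u$.
Since $|z_1|<|u|<|w_2|$, the residue contributes $-(2+j)I_1^{(j)}$.

In the region $|z|<|w|$ we have
\[
z_1z_2w_1w_2\,\mathcal C_1=Z^2\Big(2-\frac{z_1}{z_2}-\frac{z_2}{z_1}\Big)
\Big(2-\frac{w_1}{w_2}-\frac{w_2}{w_1}\Big)\big(1+O(z/w)\big).
\]
The total degree of $W$ in $z_1,z_2$ is at least $-2$. So this integral vanishes for $j=1$.
For $j=-1$ only the leading terms contribute. The integral over $w$ gives $2v_+$ and the
integral over $z$ gives $-2v_-^*$, so the result is $-4O_-$.

Thus the limits of $\G_1^{DV}$ and $\G_2^{DV}$ are proportional to $O_++O_-$ and
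$-3O_+-5O_-$. Their commutator is $-2[O_+,O_-]$, and
\[
v_-^*\big([O_+,O_-]\,v_-\big)=1 .
\]
So this matrix element of $[\G^{DV}_1,\G^{DV}_2]$ is nonzero for small $x$. It is computed
from the boson commutators alone, and so has the same value in the Fock space of \cite{KS2}.
This proves (i).

\medskip
(ii) Let $I_l^<$ be the limit of the integral of size $l$ over $|z|<|w|$, with $\theta=1$. By
\eqref{T}, the limit of $\G_n(\theta)$ is $I_n^</(n!)^2$ plus a combination of the $I^<_l$
with $1\leq l<n$, whose coefficients do not depend on $d$.

The expansion of $\mathcal C_1\prod z_aw_a$ begins with
$\pm Z^l\prod_{a\neq b}(1-z_a/z_b)(1-w_a/w_b)$, which has degree $l^2$ in $z$. Hence $I_l^<=0$
in degrees $d<l^2$. In degree $l^2$, the orthogonality of Schur polynomials shows that $I^<_l$
is a nonzero multiple of the product of two Schur functions of shape $(l^l)$, one in the
$-ma_{-m}$ and one in the $mb_m$. So it is nonzero. The limits, taken in the degrees
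$1,4,\dots,n^2$, are therefore linearly independent, and this is an open condition. \qed

\medskip
The limit in (i) involves only one type. The failure is therefore caused by the interlacing
contour, and not by the level. In the same limit, \eqref{T} with the odd theta function gives
$O_++O_-$ and $-\frac32(O_++O_-)$ for $n=1,2$, in agreement with Theorem \ref{main}.

We have obtained commuting nonlocal integrals of motion at the pinched value of $s$, for all
ranks and, for $U_{q,p}(\widehat{sl_2})$, for all levels $k\neq0,-2$. Some questions are not
treated here. We have not constructed local integrals of motion for level $k$, nor studied
the commutator between the families built from $E_j^{DV}$ and $F_j^{DV}$. For the currents
$E_j^{DV}$ we needed $|x^{2r^*}|<|x|^4$, and we have not tested the half of
\cite[Conjecture 3.4]{KS2} which concerns $\G_n^{DV*}$.

\appendix

\section{Normal ordering}

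We prove Proposition \ref{KS}. As in \cite{KS2}, $[m]=(x^m-x^{-m})/(x-x^{-1})$ and
$[m]_+=x^m+x^{-m}$. We write $\hat\alpha$ for the zero mode with $[h,\hat\alpha]=2$, and put
$\varepsilon_1=1$, $\varepsilon_2=-1$. For $N=2$ we have $d_{ij}=\varepsilon_i\varepsilon_j$.

\medskip\noindent
\emph{Oscillators.} At $s=2$ the bosons of color $2$ are the negatives of those of color $1$,
so it is enough to treat color $1$. For each product we list the coefficient of
$(z_2/z_1)^m/m$ in the logarithm of its contraction. The commutators in \cite{KS2} give
\begin{align*}
C_1^\dagger C_1^\dagger&:\ -\frac{[2m][r^*m]}{[km][rm]}=-\frac{x^{km}[2m]}{[km]}+B_m,\qquad
B_m=\frac{x^{rm}[2m]}{[rm]}=\frac{p^m(q^{-m}-q^m)}{1-p^m},\\
\Psi^\dagger_{II}\Psi^\dagger_{I}&:\ \frac{x^{km}[2m]}{[km]},\qquad
\Psi^\dagger_{I}\Psi^\dagger_{I},\ \Psi^\dagger_{II}\Psi^\dagger_{II}:\
\frac{[(k+1)m]_+[m]}{[km]},\qquad
\Psi^\dagger_{I}\Psi^\dagger_{II}:\ \frac{x^{-km}[2m]}{[km]} .
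\end{align*}
The three sums are $B_m$, $B_m+q^{-m}-1$ and $B_m+q^{-m}-q^m$. So the contractions are
\[
\frac{(pqy)_\infty}{(py/q)_\infty},\qquad (1-y)\frac{(pqy)_\infty}{(y/q)_\infty},\qquad
\frac{(qy)_\infty}{(y/q)_\infty}.
\]
These are $\varphi_{AB}(y)$ for $\alpha>\beta$, $\alpha=\beta$ and $\alpha<\beta$. For
$E_1^{DV}$ the list is the same, with $x^{\pm km}$ interchanged and with
$B_m=-x^{r^*m}[2m]/[r^*m]$. This amounts to taking $(p,q)=(x^{2r^*},x^{-2})$.

\medskip\noindent
\emph{Zero modes.} We have $F_j^{DV}(z)=F_j(z)z^{\varepsilon_j\Pi}$, where
\[
X_{(j,1)}=-\frac{e^{\varepsilon_j\mathsf Q}x^{\varepsilon_jh/2}}{x-x^{-1}},\qquad
X_{(j,2)}=\frac{e^{\varepsilon_j\mathsf Q}x^{-\varepsilon_jh/2}}{x-x^{-1}},\qquad
\mathsf Q=\sqrt{2r^*/(kr)}\,\I\,Q_0-\hat\alpha .
\]
Since $[h,\mathsf Q]=-2$, operators of equal type commute, and
$X_{(i,1)}X_{(j,2)}=q^{-\varepsilon_i\varepsilon_j}X_{(j,2)}X_{(i,1)}$. These are the relations
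of $\mathcal A$. We have $X^{\bn}=X_{A_1}\cdots X_{A_{2n}}/\prod_{a<b}\gamma_{A_aA_b}$. For
balanced $\bn$ of size $n$ with $n'$ variables of type $1$, this gives
\begin{equation}\label{Xn}
X^{\bn}=\big(-x^{-3}(x-x^{-1})^{-2}\big)^n\,x^{\Delta^2+n'+\Delta h}.
\end{equation}

\medskip\noindent
\emph{Kernel.} Put $z_a=x^{2u_a}$, $u=\sum_a\varepsilon_{i_a}u_a$, and
$\varepsilon_{ab}=\varepsilon_{i_a}\varepsilon_{i_b}$. Since $[\Pi,\mathsf Q]=-2/r$, moving the
powers $z_a^{\pm\Pi}$ to the right gives $Z^\Pi\prod_{a<b}z_a^{-2\varepsilon_{ab}/r}$. Up to a
constant, the product of the functions $[\,\cdot\,]_r$ in $\G_n^{DV}$ is
\[
\prod_{a<b}\Big(x^{2(u_a-u_b)^2/r}(z_a/z_b)^{1/r-1}\,\Theta(z_a/z_b)\Theta(qz_a/z_b)
\Big)^{\varepsilon_{ab}} .
\]
We use $\sum_{b\neq a}\varepsilon_{ab}=-1$ and $\sum_{a<b}\varepsilon_{ab}(u_a-u_b)^2=-u^2$.
The printed integrand is then a constant times $\Phi(z)\theta(Z)\prod_az_a^{1/r}$, where
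$\theta(Z)=x^{-2u^2/r}Z^\Pi\vartheta(u)$. The last product is removed by the correction stated
after Proposition \ref{KS}. The condition in \cite{KS2} on $\vartheta(u+r\tau)$ says that
$\theta$ is single valued, and $\vartheta(u+r)=\vartheta(u)$ is equivalent to \eqref{thetaKS}.

For $E_j^{DV}$ the calculation is the same, with $q=x^{-2}$, leftover factor
$\prod_az_a^{-1/r^*}$, and $\theta(Z)=x^{-2u^2/r^*}Z^\Pi\vartheta^*(-u)$.

\section{Theta function identity}

The following identity is known from \cite{FO,KS1,FJM2} in other normalizations. We include a
proof, by the customary induction on residues.

\begin{prop}\label{theta}
Take $L=m+n$ variables of each color. Let $I$ run over the sets containing $m$ variables of
each color, and let $J$ be the complement of $I$. Write $Z_I$ for the $N$ products of the
variables of $I$ by color. For $\theta,\theta'\in\mathcal H_\lambda$ we have
\[
\sum_I\theta(Z_I)\theta'(Z_J)\,\tau^t(I|J)=\sum_I\theta(Z_I)\theta'(Z_J)\,\tau^t(J|I).
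\]
\end{prop}

\begin{proof}
We use induction on $\min(m,n)$, the case $0$ being trivial. By continuity we may take
$t,q,\lambda$ generic, since $\lambda$ can be moved by rescaling the arguments of
$\theta,\theta'$.

Let $\mathcal D$ be the difference of the two sides. It is symmetric in each color and
homogeneous of degree zero. When a variable of color $i$ is multiplied by $p$, every term
acquires the factor in \eqref{H}, formed with the products $Z_j$ of all the variables. The
poles at equal variables cancel by symmetry. Modulo $p^{\Z}$, there remain simple poles where
two variables of one color have ratio $q$.

For $S\subset\Z/N\Z$, let $\mathcal D_S$ be the iterated residue at
$(z_{i,L-1},z_{i,L})=(u_i,qu_i)$, $i\in S$. A term $\tau^t(K|K')$ contributes only if
$u_i\in K$ and $qu_i\in K'$ for all $i\in S$. A further variable $z$ of color $j$ then
contributes $\tau^t_{ij}(u_i/z)$ or $\tau^t_{ji}(z/qu_i)$, and
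\begin{equation}\label{flip}
\tau^t_{ji}(z/qu_i)=\tau^t_{ij}(u_i/z)\,(-t_{ij}z/qu_i)^{-d_{ij}}(-z/t_{ji}u_i)^{-d_{ji}} .
\end{equation}

For $S=\Z/N\Z$ the monomials in \eqref{flip} cancel in each term. Also
$\theta(qZ)=\theta(Z)$, and likewise for $\theta'$. So $\mathcal D_S$ is a common factor times
the difference for $(m-1,n-1)$, formed with $\theta(uZ)$ and $\theta'(uZ)$. It vanishes by
induction.

We now descend on $S$. Suppose $\mathcal D_{S\cup\{j\}}=0$ for some $j\notin S$. Then
$\mathcal D_S$ is holomorphic in the variables of color $j$. With the product of two of them
fixed, it is an elliptic function of the first without poles. So it depends on these
variables only through $Z_j$. If $S$ is nonempty, we choose $j$ with $j-1\in S$. By
\eqref{flip}, every term vanishes at $z_{j,1}=qu_{j-1}/t$. Since $L\geq2$, this leaves $Z_j$
arbitrary, and so $\mathcal D_S=0$. For empty $S$ the same argument shows that $\mathcal D$ is
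a function of $Z_1,\dots,Z_N$ belonging to $\mathcal H_\lambda$.

Fix $j$ and specialize the variables to $z_a=t^{-a}$, $1\leq a\leq LN$, where $z_a$ has color
$j+a$. Then $\tau^t(K|K')=0$ unless $K$ is an initial segment, so each side has one term. The
two terms have the same values of $\theta$ and $\theta'$, by homogeneity. They have the same
value of $\tau^t$, because the multiset $\{b-a: a\leq mN<b\leq LN\}$ is unchanged when $m$ and
$n$ are exchanged. Hence $\mathcal D$ vanishes at the $N$ points $Z^{(j)}$ defined by
\[
Z_i/Z_{i+1}=t^L\quad(i\neq j),\qquad Z_j/Z_{j+1}=t^{L(1-N)} .
\]

The recursion \eqref{H} for the Laurent coefficients gives $\dim\mathcal H_\lambda\leq N$. For
$l\in\Z/N\Z$, the element $\prod_i\Theta(t^{-L}\lambda_l^{-1}\lambda_iZ_i/Z_{i+1})$ of
$\mathcal H_\lambda$ is nonzero at $Z^{(l)}$ and zero at the other $Z^{(j)}$. So evaluation at
these $N$ points is injective, and $\mathcal D=0$.
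\end{proof}

\end{document}
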